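\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[letterpaper,margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\tO}{\widetilde{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\sloppy

\title{Superconformal Algebras and Positivity of Massive Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eguchi and Hikami decomposed the elliptic genera of hyper-K\"ahler manifolds into characters of the $\mathcal N=4$ superconformal algebra, and left open the positivity of the infinite series of massive multiplicities. We study this question uniformly in the level $k$. For the Hilbert schemes $K3^{[k]}$ we prove that the multiplicity at conformal dimension $n+k/4$ and isospin $\ell$ is positive when $\ell^2/(k+1)\le (n-1)^2/(n+3)$, apart from at most finitely many triples $(k,n,\ell)$. The bound is optimal for every $n$.

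We also prove that all massive multiplicities of every irreducible hyper-K\"ahler manifold of complex dimension 4 are positive.
\end{abstract}

\maketitle

\section{Introduction}

The sigma model on a compact hyper-K\"ahler manifold of complex dimension $2k$ has $\mathcal N=4$ superconformal symmetry at level $k$. Its elliptic genus is therefore a sum of massless (BPS) and massive (non-BPS) characters~\cite{ET}. Eguchi and Hikami~\cite{EH1} carried out this decomposition at every level, and showed that the massive multiplicities are coefficients of mock theta functions. In complex dimension 4 they constrained the elliptic genus by requiring the multiplicities to be positive. They examined the first few terms, and left open both the whole series and the case of higher dimensions.

In~\cite{EH2} they explained the integrality of the multiplicities and found their growth at a \emph{fixed} level. This gives positivity above an unspecified energy depending on $k$. For $k=1$ all massive multiplicities are positive, see~\cite{Gannon}. Low-lying multiplicities for symmetric products of $K3$ were tabulated by Benjamin~\cite{Benjamin}.

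The closest result which is uniform in the level concerns the Igusa cusp form $\Phi_{10}$. Sen~\cite{Sen10} conjectured that the single-centered coefficients of $1/\Phi_{10}$ have a definite sign. This was proved at index 1 and 2 by Bringmann and Murthy~\cite{BM}, and in general by Rossell\'o~\cite{Rossello}. A variant with an additional $\eta$-factor was proved at index 1 in~\cite{CD}. These results do not decide our question, because a massive multiplicity is an alternating sum of many such coefficients, together with two-centered terms which can be larger than all of them.

Our aim is to find the range of positivity for the Hilbert schemes $K3^{[k]}$ in all dimensions at once. We show that the massive representation with conformal dimension $n+\frac k4$ and isospin $\ell$ has positive multiplicity whenever
\begin{equation}\label{bound}
 n-\frac{\ell^2}{k+1}\ \ge\ 5-\frac{16}{n+3},
 \qquad\text{equivalently}\qquad
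 \frac{\ell^2}{k+1}\le\frac{(n-1)^2}{n+3},
\end{equation}
with at most finitely many exceptions in total. For every $n$ there are negative multiplicities arbitrarily close to this bound (Theorem~\ref{main}). Thus positivity fails in part of the black hole range $n>\ell^2/(k+1)$, and the optimal constant gap which restores it is $5$. In complex dimension 4 we prove positivity for all manifolds and all representations (Theorem~\ref{four}).

We borrow the wall-crossing formula from~\cite{Sen07,DMZ,CKMRW}, and like~\cite{Rossello} we estimate single-centered coefficients at reduced quadratic forms. The shift $n+3$ in the black hole entropy appears in~\cite{CM,DGMS}, and the competition between one and two centers is a familiar theme in physics, see \emph{e.g.}~\cite{Bena}.

Section~\ref{s2} recalls the character decomposition and its relation to $\Phi_{10}$. Section~\ref{s3} settles level 2, and Section~\ref{s4} treats higher levels. The uniform circle method used there is proved in the Appendix.

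\section{Elliptic Genus and Massive Characters}\label{s2}

\subsection{Character Decomposition}

We put $\ee(x)=\E^{2\pi\I x}$, $q=\ee(\tau)$, $y=\ee(z)$ and $\Pi=\prod_{r\ge1}(1-q^r)$, and expand all functions in $|q|<|y|<1$. As in~\cite{EH1},
\[
 \theta_{11}(z)=\sum_{r\in\mathbb Z+\frac12}q^{\frac{r^2}2}\ee\bigl(r(z+\tfrac12)\bigr),
 \qquad
 \vartheta_{P,a}(z)=\sum_{r\equiv a\ (2P)}q^{\frac{r^2}{4P}}y^r .
\]
We set $P=k+1$ and $a=2\ell\in\{1,\dots,k\}$, and introduce
\begin{equation}\label{G}
 G=-\I\,\frac{\eta^3\,\theta_{11}(2z)}{\theta_{11}(z)^2}
 =\sum_{r\in\mathbb Z}q^{r^2}y^{2r}\,\frac{1+q^ry}{1-q^ry}.
\end{equation}
The two expressions agree because their difference is an odd holomorphic theta function of index 1. In the $\widetilde R$ sector, the massive character with dimension $n+\frac k4$ and isospin $\frac a2$ is $(-1)^{a+1}q^{n-a^2/4P}B_P^{(a)}$, where $B_P^{(a)}=(\vartheta_{P,a}-\vartheta_{P,-a})/G$.

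For a weak Jacobi form $Z$ of weight 0 and index $k$, the decomposition of~\cite{EH1,EH2} reads
\[
 Z\,G=Z(0)\sum_{r\in\mathbb Z}q^{Pr^2}y^{2Pr}\frac{1+q^ry}{1-q^ry}
 +\sum_{a=1}^k\Sigma^{(a)}(\tau)\,(\vartheta_{P,a}-\vartheta_{P,-a}).
\]
The first sum is massless, and contains no $q^ny^{-a}$ with $1\le a\le k$. Hence the massive multiplicities are
\begin{equation}\label{mult}
 \N(n,a)=(-1)^a\,[q^ny^{-a}]\,Z\,G\qquad(n\ge1).
\end{equation}

\subsection{Hilbert Schemes}

Let $Z_k$ be the elliptic genus of $K3^{[k]}$, and $\N_k(n,a)$ its multiplicities. We write $Z_1=\sum\gamma(4s-l^2)q^sy^l$. Then $\gamma(-1)=2$, $\gamma(0)=20$, $\gamma(D)=0$ for $D<-1$, and $\gamma(D)\ll\E^{\pi\sqrt D}$ for $D\ge0$. By~\cite{DMVV,BL},
\begin{equation}\label{DMVV}
 \sum_{k\ge0}Z_k\,\zeta^k=\prod_{r\ge1,\,s\ge0,\,l\in\mathbb Z}(1-\zeta^rq^sy^l)^{-\gamma(4rs-l^2)} .
\end{equation}
We put $m=k-1$ and $\eta^{-24}=\sum_{n\ge-1}p(n)q^n$, so that $Z_k(0)=p(m)$ is the Euler characteristic.

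The function $\psi_m=-Z_{m+1}/(\eta^{18}\theta_{11}^2)$ has weight $-10$ and index $m$. In the variables $x_1=\zeta/y$, $x_2=y$, $x_3=q/y$, formula~\eqref{DMVV} becomes
\[
 \frac1{\Phi_{10}}=\sum_{m\ge-1}\psi_m\zeta^m
 =\frac1{x_1x_2x_3}\prod_{\mathbf n\in\mathbb Z_{\ge0}^3\setminus0}(1-x^{\mathbf n})^{-\gamma(D(\mathbf n))}
 =:\sum_{n_i\ge-1}d(\mathbf n)\,x^{\mathbf n},
\]
where $D(\mathbf n)=4n_1n_2-(n_3-n_1-n_2)^2$. Both $D(\mathbf n)$ and $d(\mathbf n)$ are symmetric in $n_1,n_2,n_3$.

We denote the quadratic form $T(r,s)=mr^2-lrs+ns^2$ by $[m,l,n]$, and attach to it the triple $(m,m+n-l,n)$. Then $d(T)=[q^ny^{-l}]\psi_m$ and $D=4mn-l^2$. With $\Pi^{21}=\sum\beta_iq^i$ we have $Z_kG=W\psi_m$, where
\[
 W=\I\,\eta^{21}\theta_{11}(2z)=\sum_{i\ge0,\,j\in\mathbb Z}(-1)^j\beta_i\,q^{1+i+\frac{j(j+1)}2}y^{-2j-1}.
\]
Therefore
\begin{equation}\label{conv}
 (-1)^a\N_k(n,a)=\sum_{i,j}(-1)^j\beta_i\,d(T_{ij}),
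 \qquad
 T_{ij}=\bigl[m,\ a-2j-1,\ n-1-i-\tfrac{j(j+1)}2\bigr].
\end{equation}
Hecke's bound for the cusp form $\eta^{21}$ gives $\beta_i\ll(1+i)^{21/4}$.

\subsection{Wall-Crossing}

Each $q$-coefficient of $\psi_m-p(m)\eta^{-24}y/(1-y)^2$ is a Laurent polynomial invariant under $y\mapsto1/y$. Using the symmetry of $d$, we get the known relation
\begin{equation}\label{wall}
 d(n_1,n_2,n_3)=d(n_1,n_2,n_3-2g)+g\,p(n_1)\,p(n_2),\qquad g=n_3-n_1-n_2 .
\end{equation}
Applying it $R$ times gives
\begin{equation}\label{iter}
 d([m,l,n])=p(n)\sum_{r=1}^R(l-2rn)\,p(m-rl+r^2n)+d([m-Rl+R^2n,\,l-2Rn,\,n]).
\end{equation}

We \emph{reduce} a form $T$ with $m\ge1$ as follows. As long as all entries of the triple are at least $-1$ and some ordering has $g>0$, we apply~\eqref{wall}. Each step replaces a largest entry, lowers the sum of the entries by $2g$, and preserves the $GL_2(\mathbb Z)$-class. There are three outcomes.
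\begin{itemize}
\item An entry is less than $-1$, and the last $d$ vanishes.
\item $D=0$ and we reach $(0,s,s)$. Here $d=-2sp(s)$, since $[y^0]\psi_0=2E_2/\eta^{24}$ by the Fourier expansion of the Weierstrass function. As $T$ is $s$ times a square, we have $s\le m$, and $s\le m/4$ unless $2m\mid l$.
\item $D>0$ and we reach the reduced form $T_{\rm red}=[\mu,l_0,n_0]$, with $0\le l_0\le\mu\le n_0$. Here $\mu$ is the minimum of $T$.
\end{itemize}
We call the terms $g\,p(n_1)p(n_2)$ and $-2sp(s)$ the \emph{wall terms}. The \emph{single-centered part} is $\delta(T)=(-1)^{l+1}d(T_{\rm red})$ if $D>0$, and $\delta(T)=0$ otherwise. Thus
\begin{equation}\label{split}
 \N_k(n,a)=\Sigma+(\text{wall terms weighted by }\pm\beta_i),
 \qquad \Sigma=\sum_{i,j}(-1)^j\beta_i\,\delta(T_{ij}).
\end{equation}

\section{Level $k=2$ Revisited}\label{s3}

The weak Jacobi forms of weight 0 and index 2 are spanned by $E_4\phi^2$, where $\phi=-\theta_{11}^2/\eta^6$, and by the form~\cite{GN}
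\[
 U=\frac1{2\eta^4}\sum_{s,t\in\mathbb Z}(3s-t)\Bigl(\frac{-4}s\Bigr)\Bigl(\frac{12}t\Bigr)q^{\frac{3s^2+t^2}{24}}y^{\frac{s+t}2}
 =y+4+y^{-1}+O(q).
\]
An irreducible hyper-K\"ahler fourfold has $\chi(\mathcal O)=3$. If its Euler characteristic is $12(\nu+12)$, its elliptic genus is
\[
 Z_{X_2(\nu)}=3E_4\phi^2+\kappa\,U,\qquad\kappa=2(\nu+12).
\]
This is the family of~\cite{EH1}, where the first multiplicities are computed:
\begin{align*}
 \N(1,1)&=1872+32\nu,&\N(2,1)&=26070+110\nu,\\
 \N(1,2)&=510-20\nu,&\N(2,2)&=12804-88\nu .
\end{align*}
For integral $\nu$, positivity thus requires $-58\le\nu\le25$.

Conversely, let $\nu$ be any real number in this interval. It suffices to show that $R_a=\Pi^4\sum_{n\ge1}\N(n,a)q^n$ has positive coefficients. For $q$ and $q^2$ this follows from the values above. The level-1 $SU(2)$ characters are $\vartheta_{1,a}/\eta$, so the theta decomposition of $\phi$ gives
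\[
 \phi^2=\eta^{-8}\bigl(\vartheta_{1,1}(0)B_3^{(1)}-\vartheta_{1,0}(0)B_3^{(2)}\bigr).
\]
Hence, with $f_1=6-\kappa$ and $f_2=3$,
\begin{equation}\label{Ra}
 R_a=\frac{3E_4}{\Pi^4}\sum_{r\in\mathbb Z}q^{r(r+2-a)}+(-1)^a\kappa\,[y^{-a}]\,\Pi^4UG-f_a\Pi^4 .
\end{equation}

Write $\Pi^4U=\sum u_r(y)q^r$. The equation $3s^2+t^2=24r+4$ has at most $2(\sqrt{8r+1}+1)$ solutions with $s$ odd, and each has $|3s-t|\le4\sqrt{8r+1}$. So the absolute values of the coefficients of $u_r$ add up to at most $40r+8$. The coefficients of $G$ lie in $[-2,2]$ by~\eqref{G}, and $6\Pi^4=\sum u_r(1)q^r$. Since $|\kappa|\le92$ and $|f_a|\le98$, for $n\ge3$ the last two terms of~\eqref{Ra} contribute to $q^n$ at most
\[
 736(n+1)(5n+2)+\tfrac{98}6(40n+8)\le52139\,(n/3)^2
\]
in absolute value. As $\Pi^{-4}=1+4q+14q^2+\cdots$, the first term contributes at least
\[
 720\bigl(n^3+4(n-1)^3+14(n-2)^3\bigr)\ge52560\,(n/3)^3 .
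\]

Finally, an irreducible hyper-K\"ahler fourfold has Euler characteristic $48+12b_2-3b_3$, with $3\le b_2\le23$ and $b_3\le68$ by Guan~\cite{Guan}. Hence $-22\le\nu\le15$, and we have proved the following.

\begin{theorem}\label{four}
For $\nu\in\mathbb Z$, all massive multiplicities of $Z_{X_2(\nu)}$ are positive if and only if $-58\le\nu\le25$. They are all positive for every irreducible hyper-K\"ahler manifold of complex dimension $4$.
\end{theorem}

In particular no higher term narrows the range $-6\le\nu\le25$ of~\cite{EH1}, whose lower end comes from the massless sector.

\section{Higher Level}\label{s4}

This section proves our main result.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] All $\N_k(n,a)$ are positive if and only if $k\le2$.
\item[(ii)] We have $\N_k(n,2\ell)>0$ for all but finitely many triples $(k,n,\ell)$ satisfying~\eqref{bound}. In particular there is no exception once $k$ exceeds an absolute constant.
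\item[(iii)] Fix $n\ge1$ and $\xi>\frac{(n-1)^2}{n+3}$. If $k\to\infty$ and $\ell^2/k\to\xi$, then
\[
 \N_k(n,2\ell)\sim(-1)^{2\ell+1}\,96\pi\,\sigma_1(n)\,B'''\bigl(4\pi\sqrt\xi\bigr)\,\frac{p(k-1)}{\sqrt k},
 \qquad B(X)=\frac X{\E^X-1},
\]
where $\sigma_1(n)$ is the sum of the divisors of $n$. Here $B'''<0$, so the multiplicity is eventually negative for odd $2\ell$.
\end{enumerate}
\end{theorem}

Below $\epsilon$ and $C$ are positive constants which may change from line to line. All constants are absolute, except in Section~\ref{beyond} where they depend on $n$ and $\xi$. The symbol $\tO$ allows an extra fixed power of $\log D$.

\subsection{Lowest Massive Representations}

By~\eqref{iter},
\[
 d([m,l,0])=24\,l\sum_{r\ge1}p(m-rl)\quad(l>0),\qquad
 d([m,l,-1])=\sum_{r\ge1}(l+2r)\,p(m-rl-r^2).
\]
We insert these in~\eqref{conv}, with $p(-1),\dots,p(2)=1,24,324,3200$ and $\beta_1=-21$. This gives $\N_4(1,3)=-7084$ and
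\begin{align*}
 \N_k(1,k)&=(-1)^k(231k-273)&&(k\ge3),\\
 \N_k(1,k-1)&=(-1)^{k-1}(4048k-9152)&&(k\ge5).
\end{align*}
These values can also be extracted from the tables of~\cite{Benjamin}. Every $k\ge3$ thus has a negative multiplicity. With Theorem~\ref{four} and the known case $k=1$, this proves (i).

\subsection{Uniform Asymptotics}

Let $\varphi$ be one of the following forms of weight $w$ and index $M$:
\[
 \text{(a)}\ \ \varphi=\psi_M,\ \ M\ge1,\ \ w=-10;\qquad\qquad
 \text{(b)}\ \ \varphi=Z_kG,\ \ M=P,\ \ w=1 .
\]
We write $y^M\varphi=\sum_jf(j)\,x_2^{j_1}x_3^{j_2}$. In case (a) this series is symmetric and begins with $(M+2)/(x_2x_3)$. In case (b) it is antisymmetric and begins with $M(x_2-x_3)$. The \emph{depth} of $j$ is the excess of $j_1+j_2$ over its lowest value. We set
\[
 \lambda_j=(M-j_1-j_2)^2-4j_1j_2 .
\]
Its value $\lambda_0$ at depth 0 is $M^2+4M$ in case (a), and $k^2$ in case (b).

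\begin{proposition}\label{circle}
Let $0\le l\le M$, $D=4Mn-l^2>0$, $h=\sqrt D/2M$ and $J=\lfloor(\log D)^2/h\rfloor$. Assume $h\ge\sqrt3/2$ in case (a), and $h\ge2$ in case (b). Then, uniformly for large $D$,
\begin{multline*}
 [q^ny^{-l}]\varphi=\I^{-w}(-1)^lD^{\frac w2-1}\sum_{\mathrm{depth}\le J}f(j)\,
 \ee\Bigl(\frac{l(j_1-j_2)}{2M}\Bigr)\lambda_j^{\frac{1-w}2}\,\mathcal I\bigl(2\pi h\sqrt{\lambda_j}\bigr)\\
 +O\bigl(D^{-20}\E^{2\pi h\sqrt{\lambda_0}}\bigr),
\end{multline*}
where $\mathcal I(X)=\sqrt{2\pi X}\,I_{w-3/2}(X)$ and $I$ is the modified Bessel function.
\end{proposition}

The proof is in the Appendix. If $J\ge1$, then $M\ge\sqrt D/(2\log^2D)$ is much larger than $J$. One application of~\eqref{wall} then shows that the terms of the sum have $f(j)=(M-j_1-j_2)p(j_1)p(j_2)$ in case (a). Multiplying by $W$, we get $|f(j)|\le MC^{\mathrm{depth}}$ in case (b).

\subsubsection{High Energy}
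Put $\Delta=n-a^2/4P$. In case (b) with $l=a$ we have $h^2=\Delta/P$ and $\mathcal I(X)=2\cosh X$. We combine $j$ with its transpose, and use $\sqrt{\lambda_j}\le k-\mathrm{depth}$ and $|\sin rx|\le r|\sin x|$. This gives
\[
 \N_k(n,a)=\frac{2P}{\sqrt D}\,\sin\Bigl(\frac{\pi a}P\Bigr)\,\E^{2\pi hk}\bigl(1+O(\E^{-2\pi h}+D^{-1})\bigr).
\]
Hence there is an absolute constant $h_0$ such that
\begin{equation}\label{high}
 \N_k(n,a)>0\qquad\text{if }\Delta\ge h_0^2P .
\end{equation}

\subsubsection{Single-Centered Coefficients}
For a positive definite form $T=[m,l,n]$ with minimum $\mu$, we put
\[
 S=\sqrt{D(1+4/\mu)},\qquad h=\frac{\sqrt D}{2\mu},\qquad\rho=\frac{l+\I\sqrt D}{2m}.
\]
We apply case (a) to $T_{\rm red}$. Now $\mathcal I(X)=\E^X(1-66/X+O(X^{-2}))$. If $h>\log^2D$, there is only one term:
\begin{equation}\label{cusp}
 \delta(T)=(\mu+2)(\mu^2+4\mu)^{\frac{11}2}D^{-6}\,\E^{\pi S}\Bigl(1-\frac{66}{\pi S}+O(D^{-1})\Bigr).
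\end{equation}

If $h\le\log^8D$, we expand $\sqrt{\lambda_j}=\mu-j_1-j_2-2j_1j_2/\mu+\tO(D^{-1})$. With $\rho$ the point of $T_{\rm red}$, the $j$-th term of $\delta(T)$ is
\[
 \frac{\E^{\pi\sqrt D}}{(2h)^{12}}\,p(j_1)p(j_2)\,\ee(j_1\rho-j_2\bar\rho)
 \Bigl(1-\frac{12(j_1+j_2)+4\pi hj_1j_2}\mu-\frac{66}{\pi\sqrt D}+\tO(D^{-1})\Bigr).
\]
The sum may be extended to all $j$, because $(J+1)h>\log^2D$. Using $\sum jp(j)q^j=-E_2/\eta^{24}$, we obtain
\begin{equation}\label{bulk}
 \log\delta(T)=\pi\sqrt D+\Omega_0(\rho)+\frac{\Omega_1(\rho)}{\sqrt D}+\tO(D^{-1}),
\end{equation}
where
\[
 \Omega_0=-12\log(2\Im\rho)-48\log|\eta(\rho)|,\qquad
 \Omega_1=\frac6\pi-8\pi\Bigl|E_2(\rho)\,\Im\rho-\frac3\pi\Bigr|^2 .
\]
Both functions are invariant under $SL_2(\mathbb Z)$ and $\rho\mapsto-\bar\rho$, so~\eqref{bulk} also holds with the point of $T$ itself. For charges of comparable size, expansions of this kind go back to~\cite{CWKM,BJS}.

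In the range of~\eqref{bulk} we have $\pi S=\pi\sqrt D+4\pi h+o(1)$. So for all large $D$,
\begin{equation}\label{size}
 \delta(T)\asymp\mu^{12}D^{-6}\E^{\pi S}.
\end{equation}
In particular $|\delta(T)|\ll\E^{\pi S}$ for all $D>0$.

\subsection{The Alternating Sum}

We now assume~\eqref{bound}, and by~\eqref{high} also $\Delta<h_0^2P$. This leaves finitely many $(n,a)$ for each $k$, so to prove (ii) we may take $m$ large. Let $D,\mu,S,\rho$ belong to $T=T_{00}$, and let the same letters with subscripts belong to $T_{ij}$. We put
\[
 b=P-a,\qquad c=\min(a,b),\qquad L=\log m .
\]
We have $\frac D{4m}=\Delta-1+\frac{2ab-P}{4mP}$, and the last fraction lies in $[0,\frac18]$. Since $\mu\le n-1$, our assumptions give
\begin{equation}\label{S16}
 2\le n\ll m,\qquad m\ll D\ll m^2,\qquad S^2\ge D\,\frac{n+3}{n-1}\ge16m .
\end{equation}
The number of terms in~\eqref{conv} and the sizes of the $\beta_i$ are thus polynomial in $m$. We shall prove that $\Sigma$ is positive, with
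\begin{equation}\label{lower}
 \Sigma\gg\delta(T)\,\min\bigl(1,c/\sqrt D\bigr).
\end{equation}

A direct computation gives
\[
 D-D_{ij}=4mi+2a\,j(j-1)+2b\,j(j+1).
\]
We pair $j$ with $j^*=-1-j$ if $a\le b$, and with $j^*=1-j$ otherwise. Paired terms enter $\Sigma$ with opposite coefficients. Let $T^*$ be the partner of $T$. It has $D-D^*=4c$, and every other term satisfies
\begin{equation}\label{gap}
 D-D_{ij}\gg m\,(i+j^2).
\end{equation}

The minimum $\mu_{ij}$ may be smaller than $\mu$, which increases $S_{ij}$. To control this effect we use the identity
\begin{equation}\label{square}
 4m\,T'(r,s)=(2mr-l's)^2+D's^2\qquad\text{for }T'=[m,l',n'] .
\end{equation}
Let $D_{ij}>0$, and let $(r,s)$ be a minimal vector of $T_{ij}$. By~\eqref{square}, the ratio $D'/T'(r,s)$ increases with $D'$ at fixed $l'$. At $D'=D$ its derivative in $l'$ is at most $4m/\sqrt D$ in absolute value. Hence $D_{ij}/\mu_{ij}\le D/\mu+8m|j|/\sqrt D$, and so
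\[
 S^2-S_{ij}^2\ge D-D_{ij}-C|j|\sqrt m .
\]
With $S\le\sqrt{5D}$ and~\eqref{size}, we find
\begin{equation}\label{decay}
 |\delta(T_{ij})|\ll D^6\,\delta(T)\,\E^{-\epsilon(D-D_{ij})/\sqrt D}.
\end{equation}
This holds for all terms covered by~\eqref{gap}, and also for $T^*$ if $c\ge L^2\sqrt D$.

\subsubsection{The Case $\sqrt D\le m/L^7$}
By~\eqref{decay}, $\Sigma=\delta(T)-\delta(T^*)+O(m^{-10}\delta(T))$. If $c\ge L^2\sqrt D$, the term $\delta(T^*)$ is absorbed in the error too.

Let $c<L^2\sqrt D$. The forms $T$ and $T^*$ agree at the vector $(0,1)$ if $a\le b$, and at $(1,2)$ otherwise. By~\eqref{square} the common value is at most $(c^2+D)/m\ll\sqrt D/L^3$. The values of a form at two independent integral vectors have product at least a quarter of its discriminant. So this value is the minimum of both forms, and both have $h\gg L^3$. Now~\eqref{cusp} gives
\[
 \log\delta(T)-\log\delta(T^*)\ge2\pi c/\sqrt D+O(c/D),
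\]
which proves~\eqref{lower}.

\subsubsection{The Case $\sqrt D>m/L^7$}
We put $u=2\pi a/\sqrt D$ and $u'=2\pi b/\sqrt D$. Then $t=u+u'\gg1$. Let
\[
 \omega_{ij}=ti+\tfrac12u\,j(j-1)+\tfrac12u'j(j+1).
\]
The triple product identity gives
\begin{equation}\label{triple}
 \sum_{i,j}(-1)^j\beta_i\E^{-\omega_{ij}}
 =\prod_{r\ge0}(1-\E^{-(r+1)t})^{22}(1-\E^{-u-rt})(1-\E^{-u'-rt})
 \asymp\min\Bigl(1,\frac c{\sqrt D}\Bigr).
\end{equation}
We compare $\Sigma/\delta(T)$ with this sum pair by pair. By~\eqref{gap} and~\eqref{decay}, the pairs whose members both have $i+j^2>L^2$ contribute $O(m^{-10})$ to either sum.

For the remaining pairs, $\rho_{ij}=\rho+\tO(1/m)$ and $L^{-7}\ll\Im\rho\ll1$. Thus $h_{ij}\ll L^7$, and~\eqref{bulk} applies. In this strip the first two derivatives of $\Omega_0$ and $\Omega_1$ are $\tO(1)$, by the Fourier series of $E_2$. Consequently
\begin{equation}\label{one}
 \delta(T_{ij})=\delta(T)\,\E^{-\omega_{ij}}\bigl(1+\tO(1/m)\bigr).
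\end{equation}

For small $c$ we need more precision within a pair. Let $s=|j-j^*|$. The points $\rho_{ij}$ and $\rho_{ij^*}$ lie on one circle, centered at $0$ if $a\le b$ and at $\frac12$ otherwise. Their horizontal distances from the center are $|c\pm s|/2m$. Along this circle $\Omega_0$ is an \emph{even} function of the horizontal displacement, so its two values differ by $\tO(c/m^2)$. The two values of $\Omega_1/\sqrt D$ differ by $\tO(1/m^2)$. Since $|D_{ij}-D_{ij^*}|=4cs$ and $|\omega_{ij}-\omega_{ij^*}|=2\pi cs/\sqrt D\gg c/m$, formula~\eqref{bulk} yields
\[
 \log\delta(T_{ij})-\log\delta(T_{ij^*})=(\omega_{ij^*}-\omega_{ij})\bigl(1+\tO(1/m)\bigr).
\]
Together with~\eqref{one}, this gives
\[
 \delta(T_{ij})-\delta(T_{ij^*})=\delta(T)\,(\E^{-\omega_{ij}}-\E^{-\omega_{ij^*}})\bigl(1+\tO(1/m)\bigr).
\]
There are $\tO(1)$ such pairs, and each contributes $\tO(\min(1,c/\sqrt D))$ to~\eqref{triple}. Hence $\Sigma/\delta(T)$ is asymptotic to the product in~\eqref{triple}, and~\eqref{lower} follows.

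\subsection{Wall Terms}

We reduce $T_{ij}=[m,l',n']$, where $n'\ge-1$. As $j^2\ll m$, we have $|l'|<2m$. If $l'\le0$, then $2j+1\ge a$ and
\begin{equation}\label{neg}
 n'\le n-a^2/8\le\Delta .
\end{equation}
For $l'<0$, one step with wall term $|l'|p(m)p(n')$ changes the sign of $l'$. Once $0\le l'<2m$, the next step, if there is one, replaces the entry $m$. So from then on all steps have $n_3\le m$ and $g\le m+2$, and there are $O(m)$ of them.

For such a step put $x=\bigl(\sqrt{n_1^+}+\sqrt{n_2^+}\bigr)^2$, where $n^+=\max(n,0)$. The classical asymptotics of $p(n)$ gives
\begin{equation}\label{pp}
 p(n_1)p(n_2)\ll(1+x)^{-27/4}\E^{4\pi\sqrt x}.
\end{equation}
Moreover
\begin{equation}\label{xbound}
 x\le n_3+3+\begin{cases}\sqrt{D_{ij}}&(D_{ij}\ge0),\\ D_{ij}/2m&(D_{ij}<0).\end{cases}
\end{equation}
Indeed, if $n_1,n_2\ge0$, then $g\le m$ and $x=n_3-g+\sqrt{g^2+D_{ij}}$. If $n_1=-1$ and $n_2\ge0$, then $x=n_3+1-g$ and $-D_{ij}=g^2+4n_2\le2m(g+2)$. If $n_1=n_2=-1$, then $x=0$, $n_3=g-2$ and $D_{ij}=4-g^2$.

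\subsubsection{The Case $S^2\ge17m$}
By \eqref{neg}--\eqref{xbound}, the wall terms in~\eqref{split} add up in absolute value to at most $m^C\exp(4\pi\sqrt m+4\pi\sqrt\Delta)$. Since $\sqrt\Delta\ll S/\sqrt m$ and $4/\sqrt{17}<0.98$, this is $O(\E^{0.98\pi S})$. By~\eqref{size} and~\eqref{lower} it is $o(\Sigma)$.

\subsubsection{The Case $16m\le S^2<17m$}
Here the two exponential rates may coincide, and we must compare powers of $m$. We have $D\asymp m$ and $\Delta\ll1$. From~\eqref{S16} we get $D/4m\le\frac{17}{20}(n-1)$, whence $a^2\asymp mn$. So~\eqref{neg} rules out $l'\le0$.

Put $Y=\min(n,\sqrt m)$. Then $c/\sqrt D\gg1/Y$, because either $c=a\gg\sqrt m$, or $a>P/2$ and $n\gg m$. We also claim that
\[
 \mu^{12}\E^{\pi S}\gg Y^{12}\E^{4\pi\sqrt m}.
\]
This is clear if $\mu\ge(n-1)/2$. Otherwise~\eqref{S16} gives $S^2-16m\ge2D/\mu$, and the claim follows from $\mu^{12}\E^{\epsilon\sqrt m/\mu}\gg m^6$. Therefore
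\begin{equation}\label{critical}
 \Sigma\gg Y^{11}m^{-6}\,\E^{4\pi\sqrt m}.
\end{equation}

By \eqref{gap}, \eqref{pp} and~\eqref{xbound}, the wall terms with $i+j^2>L^2\sqrt m$ or $n_3<m-L^2\sqrt m$ contribute $O(m^{-10}\E^{4\pi\sqrt m})$ in total. So do the terms $-2sp(s)$, since $s\le m/4$. The remaining $(i,j)$ satisfy $i+j^2\ll\min(n,L^2Y)$, so their weights $|\beta_i|$ add up to $\tO(Y^{27/4})$.

Fix one of these. The smallest entry of the triple never increases, so $g^2=4n_1n_2-D_{ij}\ll mn$, and hence $g\ll Y\sqrt m$. The sum of the entries starts below $2m$, drops by $2g$ at each step, and equals $2n_3-3g$ after the step. It follows that $\sum g\ll L^2Y\sqrt m$ over the steps with $n_3\ge m-L^2\sqrt m$. Each step has $p(n_1)p(n_2)\ll m^{-27/4}\E^{4\pi\sqrt m}$. The wall terms therefore total
\[
 \tO\bigl(Y^{31/4}m^{-25/4}\,\E^{4\pi\sqrt m}\bigr),
\]
which is $o(\Sigma)$ by~\eqref{critical}. This completes the proof of (ii).

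\subsection{Beyond the Bound}\label{beyond}

Under the assumptions of (iii), the sum~\eqref{conv} has a bounded number of terms $T_{ij}=[m,l',n']$, with $l'=a+O(1)$ and $-1\le n'\le n-1$.

Their single-centered parts are exponentially smaller than $p(m)$. To see this, let $D_{ij}>0$. If $\mu_{ij}<n'$, then $D_{ij}\le4n'^2$ is bounded. If $\mu_{ij}=n'$, then
\[
 \frac{S_{ij}^2}{4m}\to(n'-\xi)\Bigl(1+\frac4{n'}\Bigr)<4,
\]
because $\xi>n'^2/(n'+4)$.

We apply~\eqref{iter} with $R=\lfloor\log^2m\rfloor$. Afterwards all entries are below $m-\epsilon R\sqrt m$, so by~\eqref{pp} and~\eqref{xbound} the later wall terms are $O(m^{-10}p(m))$. Rademacher's formula gives $p(x)=F(x)+O(\E^{2\pi\sqrt x})$, where $F(x)=2\pi x^{-13/2}I_{13}(4\pi\sqrt x)$ satisfies $F^{(s)}(x)\sim(2\pi/\sqrt x)^sF(x)$. Thus
\begin{gather*}
 (-1)^a\N_k(n,a)=\sum_{i,j}(-1)^j\beta_i\,p(n')\,H(l',n')+O\bigl(m^{-10}p(m)\bigr),\\
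 H(l',n')=\sum_{r=1}^R(l'-2rn')\,F(m-rl'+r^2n').
\end{gather*}
The summands of $H$ decay geometrically in $r$, and its third derivatives are $O(p(m)/m)$.

We expand $H$ to second order at $(a,0)$. The moments which occur are
\[
 \sum_{i,j}(-1)^j\beta_i\,p(n')\,(l'-a)^s\,n'^{\,t}
 =[q^n]\Bigl((y\partial_y)^sW\big|_{y=1}\cdot(q\partial_q)^t\eta^{-24}\Bigr).
\]
They vanish for even $s$, since $W$ is odd in $z$. As $y\partial_yW|_{y=1}=-2\eta^{24}$, the moment $(s,t)=(1,0)$ vanishes too, and the moment $(1,1)$ is $[q^n]\,2E_2=-48\sigma_1(n)$. So only the mixed derivative survives. With $X=4\pi\sqrt\xi$, it is
\[
 \sum_{r=1}^R(3r^2F'-r^3aF'')(m-ra)
 =\frac{2\pi p(m)}{\sqrt m}\Bigl(\sum_{r\ge1}r^2(3-rX)\E^{-rX}+o(1)\Bigr),
\]
and the last series equals $B'''(X)$.

It remains to find the sign. We have $B''(2u)=(u\cosh u-\sinh u)/(2\sinh^3u)$. The coefficients of $u^{2r+1}$ in the numerator and denominator are positive for $r\ge1$, and their ratio $4r/(3^{2r+1}-3)$ is strictly decreasing. Hence the quotient has negative derivative for $u>0$. This proves (iii).

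\section{Concluding Remarks}

We have found, for every fixed $n$, the point at which positivity of the massive multiplicities of $K3^{[k]}$ breaks down as $k$ grows. Below that point positivity holds uniformly in all three parameters.

Some questions remain. We have not shown that the finite exceptional set in Theorem~\ref{main}(ii) is empty. It contains no triple with $k\le2$, and our constants are effective, but we have not computed them. We also do not claim that~\eqref{bound} is the exact boundary when $n$ is proportional to $k$. Finally, we have not treated other deformation types in dimensions above 4.

\appendix
\section{Uniform Circle Method}

\subsection{Growth of the Elliptic Genera}

Let $v=\Im\tau\ge\sqrt3/2$ and $\Im z=xv$ with $0\le x\le1$. We put
\[
 \theta=\max\{vx(1-x),\ v/10,\ 1/3\}.
\]
On the disc $|\zeta|\le\E^{-2\pi(x^2v+\theta)}$, a monomial $\zeta^rq^sy^l$ of discriminant $D'=4rs-l^2$ has modulus at most $\E^{-2\pi K}$, where
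\[
 K=r\theta+\frac v{4r}\bigl((2rx+l)^2+D'\bigr).
\]
If $D'\ge0$, then $K\ge\sqrt{\theta vD'}\ge0.53\sqrt{D'}$, so that $\gamma(D')\E^{-2\pi K}\ll\E^{-K/3}$. If $D'=-1$ and $(r,l)\ne(1,-1)$, then
\[
 K\ge\tfrac38r\theta+\tfrac v{4r}\max\{0,(2rx+l)^2-1\}.
\]
These bounds are uniformly summable. So the product~\eqref{DMVV} without the factor $(1-\zeta/y)^{-2}$ is holomorphic and uniformly bounded on the disc. Since $|\zeta/y|\le1$ there, Cauchy's estimate gives
\begin{equation}\label{Zk}
 |Z_k|\ll(k+1)^2\,\E^{2\pi k(x^2v+\theta)} .
\end{equation}

Put $\|\varphi\|=|\varphi|\,\E^{-2\pi M(\Im z)^2/v}$. Then $v^{w/2}\|\varphi\|$ is invariant under the Jacobi group. Let $\varrho$ be the smaller of $1$ and the distance from $z$ to $\mathbb Z+\mathbb Z\tau$. From~\eqref{Zk} and the product formula for $\theta_{11}$, we get $\|\varphi\|\ll M^2\varrho^{-2}\E^{2\pi\Lambda}$, with
\begin{equation}\label{Lambda}
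 \Lambda=\begin{cases}
 v+M\max\{vx(1-x),\ v/5,\ 1/3\}&\text{in case (a)},\\
 k\theta-v\min(x,1-x)^2&\text{in case (b)}.
 \end{cases}
\end{equation}
Let $\Lambda_0=\lambda_0/4M$. It equals $1+M/4$ in case (a), and is at least $k/8$ in case (b). We have $\Lambda\le\Lambda_0\max(v,\frac43)$ in case (a), and $\Lambda\le\Lambda_0\max(v,\frac83)$ in case (b).

\subsection{Proof of Proposition~\ref{circle}}

We set
\[
 V=\sqrt{D/\lambda_0}\asymp h,\qquad X=2\pi h\sqrt{\lambda_0}=4\pi\Lambda_0V\asymp\sqrt D,\qquad\alpha=\frac{2l+1}{4M}.
\]
For large $D$ we have $V\ge1.7$ in case (a), and $V\ge4$ in case (b). The coefficient we want is
\[
 \int_{-1/2}^{1/2}\int_0^1\varphi(z;\tau)\,\ee(lz-n\tau)\,\mathrm dx\,\mathrm du,
 \qquad\tau=u+\frac\I V,\quad z=\alpha\tau-x .
\]
The integrand has modulus $\asymp\|\varphi\|\E^{X/2}$. The point $z$ stays at distance at least $1/(4MV)$ from the lattice. So the poles and the automorphy factors cost only powers of $D$ when we move $\tau$ into the fundamental domain.

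Let $Q=[\frac13,\frac23]$ in case (a), and $Q=[\frac18,\frac78]$ in case (b). If $|u|\ge1/(3V)$, every modular image of $\tau$ has imaginary part at most $0.9V$, and $\Lambda\le0.9\Lambda_0V$. If $|u|\le1/(3V)$, then $\tau'=-1/\tau$ has imaginary part $v'\in[0.9V,V]$, and $z/\tau=\alpha+x\tau'$. For $x\notin Q$, formula~\eqref{Lambda} then gives $\Lambda\le0.98\Lambda_0V$. Hence we may restrict the integral to $|u|\le1/(3V)$ and $x\in Q$, with error $O(D^C\E^{0.99X})$. There the integrand equals
\[
 \tau^{-w}\,\ee\Bigl(-\frac{D+\frac14}{4M}\,\tau+\frac x2+Mx^2\tau'\Bigr)\,\varphi(\alpha+x\tau';\tau').
\]

Next we truncate the series of $\varphi$. Divide $y^M\varphi$ by $(x_2x_3)^{-1}$ in case (a), and by $x_2-x_3$ in case (b). The quotient is $y^kZ_k$ times a fixed function holomorphic in the unit bidisc, where $k=M+1$ in case (a). Take $v_0=\frac32$ in case (a), and $v_0=\frac72$ in case (b). For $x\in Q$ and $v=v_0$ we have $\theta=v_0x(1-x)$. So by~\eqref{Zk} the quotient is $O(M^2)$ on the bidisc
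\[
 |x_2|\le\E^{-2\pi xv_0},\qquad|x_3|\le\E^{-2\pi(1-x)v_0}.
\]
Since $v'-v_0\gg V$, Cauchy's estimate shows that the terms of depth greater than $J$ contribute $O(D^C\E^{X-\epsilon(J+1)V})$ to the integral. This is within the stated error.

Each remaining term has $0<\lambda_j\le\lambda_0$ and $|f(j)|\le\E^{C\log^2D}$. Its modulus is a Gaussian in $x$ of width $\asymp D^{-1/4}$. Its center $(M-j_1+j_2)/2M$ lies in $Q$, at distance $\gg1$ from the ends. We may thus integrate over all real $x$, with error $O(\E^{X-\epsilon\sqrt D})$. The result is
\[
 \frac{\I^{-w}(-1)^l}{\sqrt{2M}}\,f(j)\,\ee\Bigl(\frac{l(j_1-j_2)}{2M}\Bigr)
 \int\Bigl(\frac\tau\I\Bigr)^{\frac12-w}\ee\Bigl(-\frac{D\tau}{4M}+\frac{\lambda_j}{4M\tau}\Bigr)\mathrm d\tau .
\]

We continue the path from both endpoints along the circle $|\tau|=\mathrm{const}$ down to the real axis, and then vertically to $-\I\infty$. On the added pieces $\Im\tau\le1/V$ and $\Im(-1/\tau)\le0.9V$, so they contribute $O(\E^{0.96X})$. The completed path is a Hankel contour, on which the integral equals
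\[
 2\pi\,(\lambda_j/D)^{\frac{3-2w}4}\,I_{w-\frac32}\bigl(2\pi h\sqrt{\lambda_j}\bigr).
\]
Summing over $j$ proves the proposition. \qed

\end{document}
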